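\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\cpr}{\mathrm{cpr}\,}
\newcommand{\dr}{\mathrm{dr}\,}
\newcommand{\ord}{\mathrm{ord}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Bh}{{\mathcal B}}
\newcommand{\Ch}{{\mathcal C}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\halb}{\frac{1}{2}}

\newcounter{para}[section]
\renewcommand{\thepara}{\arabic{section}.\arabic{para}}
\newcommand{\bn}{\par\medskip\noindent\refstepcounter{para}{\bf\thepara}\ }
\newenvironment{theorem}{\noindent{\bf Theorem:}\ \it}{\par}
\newenvironment{prop}{\noindent{\bf Proposition:}\ \it}{\par}
\newenvironment{lemma}{\noindent{\bf Lemma:}\ \it}{\par}
\newenvironment{defn}{\noindent{\bf Definition:}\ \it}{\par}
\newenvironment{remarks}{\noindent{\bf Remarks:}\ }{\par}
\newenvironment{proof}{\par\smallskip\noindent{\bf Proof:}\ }{\mbox{}\hfill$\Box$\par}

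\begin{document}

\title{{\Large\sc Completely Positive Rank of\\ $AF$ and Commutative $C^*$-Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We give short proofs of Winter's theorems that a separable $C^*$-algebra has completely positive rank zero if and only if it is $AF$, and that the completely positive rank of $\Ch_0(X)$ is the covering dimension of $X$.

The first theorem is reduced to a single inequality, which holds for every contraction of strict order zero and makes no distinction between unital and nonunital algebras. The second is reduced to counting: a matrix block of size $r$ is allowed to contribute $r$ sets to an open covering.
\end{abstract}

\section{\large\sc Introduction}

A nuclear $C^*$-algebra $A$ can be recovered from approximate factorizations $A \stackrel{\psi}{\longrightarrow} F \stackrel{\varphi}{\longrightarrow} A$ of its identity map through finite-dimensional algebras. In \cite{Wi1}, Winter treated these factorizations as noncommutative open coverings and used them to define the completely positive rank $\cpr A$, the forerunner of decomposition rank \cite{KW} and nuclear dimension \cite{WZ2}.

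The main theorem of that paper (\cite{Wi1}, Theorem 4.2.3) says that a nonzero separable $C^*$-algebra satisfies $\cpr A = 0$ exactly when it is $AF$. Its companion (\cite{Wi1}, Proposition 3.18) says that $\cpr \Ch_0(X) = \dim X$ for every second countable locally compact Hausdorff space $X$. The purpose of this note is to prove both results in full, using textbook facts only.

In the zero-dimensional case one has to produce finite-dimensional subalgebras of $A$ from maps $\varphi$ of strict order zero. For unital $A$ this is quickly done, since $\varphi(\be_F)$ is then close to $\be_A$. For general $A$, the proof in \cite{Wi1} has two steps. An approximate unit is used to find a corner of $F$ whose unit is sent close to a projection, and which still carries the approximation. Then a structure theorem for order zero maps (later generalized in \cite{WZ1}) is used to perturb $\varphi$ on that corner to a $*$-homomorphism into $A$. The versions for decomposition rank and nuclear dimension are deduced from Winter's theorem (see \cite{WZ2}, Remark 2.2(iii)), and Castillejos' extension to convex combinations of order zero maps \cite{Ca1} goes through the same two steps.

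We need neither a corner nor an approximate unit, and we do not ask $\varphi(\be_F)$ to have a gap in its spectrum. Instead, we let the $*$-homomorphism take values outside of $A$ and intersect its range with $A$. This gives a finite-dimensional subalgebra $B \subset A$, depending on $\varphi$ alone, with
\[
\dist(\varphi(x),B) \le 2 \, \| \varphi(x^2) - \varphi(x)^2 \|^{\halb}
\]
for all self-adjoint $x \in F$. The theorem then follows from the Schwarz inequality.

In the commutative case the difficulty is to extract an open covering of $X$ from an approximation in which $F$ contains nontrivial matrix blocks. In \cite{Wi1} the blocks are first bounded in size by a dichotomy for the strict order (Lemma 3.14). The members of a fine covering are then merged along chains, and the resulting spectral projections in $F$ are perturbed to orthogonal ones. A slight simplification is suggested in \cite{Wi2}, Remark 1.1.8. A direct proof for the nuclear dimension of $\Ch(X)$ is given in \cite{Ca2}; but for that invariant, as for decomposition rank, the definition forces $\varphi$ to vanish on all nontrivial matrix blocks, so the difficulty does not arise. We observe that the blocks which are active at a point have \emph{total} size at most $n+1$, where $n$ bounds the strict order. One can therefore afford $r$ open sets for a block of size $r$, and a maximal disjoint family provides them. No dichotomy, chains or perturbations are required.

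Section 1 lists the definitions and all quoted results. Sections 2 and 3, which are independent of each other, treat the commutative and the zero-dimensional case; each ends by saying which ingredients come from earlier work. Section 4 notes the consequences for related invariants. Numbered references to \cite{Wi1}, \cite{Wi2} and \cite{KW} follow the arXiv versions.

\section{\large\sc Preliminaries}

\bn\label{cpr}
We write c.p.\ for completely positive and c.p.c.\ for completely positive and contractive.

\begin{defn}
{\rm (\cite{Wi1}, Definitions 3.1 and 3.3)}
Let $A$ and $F$ be $C^*$-algebras with $F$ finite-dimensional, and let $n \ge 0$ be an integer.\\
a) For a c.p.\ map $\varphi : F \to A$ we write $\ord \varphi \le n$ (strict order at most $n$) if among any $n+2$ mutually orthogonal minimal projections of $F$ there are two, $e$ and $e'$, with $\varphi(e)\varphi(e') = 0$.\\
b) A triple $(F,\psi,\varphi)$ with c.p.c.\ maps $\psi : A \to F$ and $\varphi : F \to A$ is a c.p.\ approximation for $a_1,\ldots,a_k \in A$ within $\varepsilon$ if $\|\varphi\psi(a_i) - a_i\| < \varepsilon$ for all $i$.\\
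c) $\cpr A$ is the least $n$ such that every finite subset of $A$ has, within every $\varepsilon > 0$, a c.p.\ approximation with $\ord \varphi \le n$. It is $\infty$ if there is no such $n$.
\end{defn}

\bn\label{cp}
We use three standard facts on c.p.\ maps (\cite{BO}, Proposition 1.5.7 and Theorem 1.6.1). Let $\varphi : C \to D$ be a c.p.c.\ map of $C^*$-algebras and let $x \in C$ be self-adjoint.
\begin{itemize}
\item[(i)] (Schwarz inequality) $\varphi(x)^2 \le \varphi(x^2)$.
\item[(ii)] (Multiplicative domain) If $\varphi(x)^2 = \varphi(x^2)$, then $\varphi(xy) = \varphi(x)\varphi(y)$ for all $y \in C$.
\item[(iii)] (Arveson) If $C$ is unital, every unital c.p.\ map from a unital $C^*$-subalgebra of $C$ to $M_r$ extends to a unital c.p.\ map $C \to M_r$.
\end{itemize}

\bn\label{bratteli}
An $AF$ algebra is the closure of the union of an increasing sequence of finite-dimensional $C^*$-subalgebras. Bratteli's criterion (\cite{Br}, Theorem 2.2; \cite{Da}, Theorem III.3.4) states that a separable $C^*$-algebra $A$ is $AF$ if and only if, for all $a_1,\ldots,a_k \in A$ and $\varepsilon > 0$, some finite-dimensional $C^*$-subalgebra $B \subset A$ satisfies $\dist(a_i,B) < \varepsilon$ for all $i$.

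\bn\label{dim}
A family of subsets of a space $X$ has order at most $n$ if no point lies in more than $n+1$ of its members. One has $\dim X \le n$ if every finite open covering of $X$ is refined by an open covering of order at most $n$. The refinement can be taken finite: assign each of its members to a set of the given covering that contains it, and form the corresponding unions.

The countable sum theorem (\cite{Pe}, Theorem 3.2.5) states that a normal space which is a countable union of closed subsets of dimension at most $n$ has dimension at most $n$.

\section{\large\sc The commutative case}

Throughout this section $X$ is a nonempty second countable locally compact Hausdorff space. Such a space is metrizable and $\sigma$-compact; we fix a metric on it.

\bn\label{upper}
We begin with the easy inequality.

\begin{prop}
$\cpr \Ch_0(X) \le \dim X$.
\end{prop}

\begin{proof}
Suppose $n := \dim X$ is finite, and let $a_1,\ldots,a_k \in \Ch_0(X)$ and $\varepsilon > 0$ be given. The $a_l$ are bounded, so $X$ has a finite open covering $(U_i)_{i \in I}$ such that each $a_l$ varies by less than $\varepsilon/2$ on each $U_i$. After refining, we may assume that its order is at most $n$. Choose continuous functions $h_i : X \to [0,1]$ with $U_i = \{h_i > 0\}$. For $\emptyset \ne S \subset I$ put
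\[
g_S := \Big( \min_{i \in S} h_i - \max_{i \notin S} h_i \Big)_+ \, ,
\]
where an empty maximum is $0$, and let $\Sigma := \{ S \mid g_S \ne 0 \}$. These functions have the following properties.
\begin{itemize}
\item[(1)] $\{g_S > 0\} \subset \bigcap_{i \in S} U_i$. In particular, $1 \le |S| \le n+1$ for $S \in \Sigma$.
\item[(2)] $g_S g_T = 0$ if $S \ne T$ and $|S| = |T|$. Indeed, for $i \in S \setminus T$ and $i' \in T \setminus S$ we have $h_i > h_{i'}$ where $g_S > 0$, and $h_{i'} > h_i$ where $g_T > 0$.
\item[(3)] $G := \sum_{S \in \Sigma} g_S$ has no zeros, since $g_S(x) > 0$ for $S = \{ i \mid x \in U_i \}$.
\end{itemize}
Pick points $x_S \in \{g_S > 0\}$ for $S \in \Sigma$, and $u \in \Ch_0(X)$ with $0 \le u \le 1$ and $\|u a_l - a_l\| < \varepsilon/2$ for all $l$. Define c.p.c.\ maps $\psi : \Ch_0(X) \to \C^\Sigma$ and $\varphi : \C^\Sigma \to \Ch_0(X)$ by
\[
\psi(a) := (a(x_S))_{S} \, , \qquad \varphi((\lambda_S)_S) := u \sum_{S \in \Sigma} \lambda_S \, \frac{g_S}{G} \, .
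\]
By (1), $|a_l(x_S) - a_l(x)| < \varepsilon/2$ whenever $g_S(x) > 0$. Hence $\|\varphi\psi(a_l) - u a_l\| \le \varepsilon/2$, and $\|\varphi\psi(a_l) - a_l\| < \varepsilon$. Among any $n+2$ members of $\Sigma$ two have the same cardinality, so $\ord \varphi \le n$ by (2).
\end{proof}

\bn\label{count}
For the other inequality we need to know what the strict order means at a single point.

\begin{lemma}
Let $F = M_{r_1} \oplus \ldots \oplus M_{r_m}$, let $\be_j$ be the unit of the $j$-th block, and let $\varphi : F \to \Ch_0(X)$ be c.p.\ with $\ord \varphi \le n$. Put $W_j := \{ \varphi(\be_j) > 0 \} \subset X$. Then
\[
\sum_{j \, : \, x \in W_j} r_j \le n+1 \qquad \mbox{for every } x \in X \, .
\]
\end{lemma}

\begin{proof}
If $x \in W_j$, then $y \mapsto \varphi(y)(x)$ is a nonzero positive functional on $M_{r_j}$. Its density matrix has a positive eigenvalue $\lambda$ with a unit eigenvector $\xi$, so $\varphi(y)(x) \ge \lambda \langle y\xi,\xi \rangle$ for $y \ge 0$. Choose an orthonormal basis of $\C^{r_j}$ with respect to which $\xi$ has the coordinates $r_j^{-1/2}(1,\ldots,1)$. Each of the $r_j$ projections $e$ onto the basis vectors then satisfies $\varphi(e)(x) \ge \lambda/r_j > 0$.

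Collecting these projections over all $j$ with $x \in W_j$, we obtain mutually orthogonal minimal projections of $F$ whose images are all nonzero at $x$. No two of these images are orthogonal, so there are at most $n+1$ projections in the collection.
\end{proof}

\bn\label{commutative}
\begin{theorem}
$\cpr \Ch_0(X) = \dim X$.
\end{theorem}

\begin{proof}
Suppose $n := \cpr \Ch_0(X)$ is finite. By Proposition \ref{upper} and the countable sum theorem, it is enough to show that $\dim K \le n$ for every nonempty compact $K \subset X$. The plan is to replace each $W_j$ by at most $r_j$ small subsets of it; the lemma will then bound the order.

Fix a finite open covering of $K$. By Lebesgue's lemma there is $\delta > 0$ such that every subset of $K$ of diameter at most $3\delta$ lies in one of its members. By compactness there are $f_1,\ldots,f_k \in \Ch_0(X)$ with $0 \le f_i \le 1$ such that the sets $\{f_i = 1\}$ cover $K$ and each $O_i := \{f_i > 0\}$ has diameter at most $\delta$.

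Put $c := \frac{n+1}{n+2}$ and take a c.p.\ approximation $(F,\psi,\varphi)$ for $f_1,\ldots,f_k$ within $1-c$, with $\ord \varphi \le n$. We use the notation of Lemma \ref{count} and write $\psi_j : \Ch_0(X) \to M_{r_j}$ for the components of $\psi$. After discarding the blocks on which $\varphi$ vanishes, every $W_j$ is nonempty, so $r_j \le n+1$ by the lemma.

For each $j$ let
\[
I_j := \{ i \mid \|\psi_j(f_i)\| > c \} \, ,
\]
and let $S_j \subset I_j$ be maximal subject to the sets $O_s$, $s \in S_j$, being pairwise disjoint. Then $\sum_{s \in S_j} f_s$ is a positive contraction. If $S_j \ne \emptyset$, we therefore get, with $\Tr$ the unnormalized trace,
\[
c \, |S_j| < \sum_{s \in S_j} \|\psi_j(f_s)\| \le \Tr \, \psi_j \Big( \sum_{s \in S_j} f_s \Big) \le r_j \, ,
\]
that is, $|S_j| < r_j + \frac{r_j}{n+1} \le r_j + 1$. So in any case $|S_j| \le r_j$.

Let $N_s$ be the union of those $O_i$ which meet $O_s$, and define
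\[
V_{j,s} := K \cap W_j \cap N_s \qquad (j = 1,\ldots,m, \; s \in S_j) \, .
\]
These sets are open in $K$ and have diameter at most $3\delta$, so each lies in a member of the given covering. A point $x$ lies in at most $\sum_{j \, : \, x \in W_j} |S_j|$ of them, and this number is at most $n+1$ by the lemma.

It remains to see that they cover $K$. Given $x \in K$, choose $i$ with $f_i(x) = 1$. Then
\[
c < \varphi\psi(f_i)(x) \le \sum_{j=1}^m \|\psi_j(f_i)\| \, \varphi(\be_j)(x) \, .
\]
The numbers $\varphi(\be_j)(x)$ are nonnegative and their sum is at most $1$. Hence there is $j$ with $\varphi(\be_j)(x) > 0$ and $\|\psi_j(f_i)\| > c$, that is, with $x \in W_j$ and $i \in I_j$. By maximality, $O_i$ meets $O_s$ for some $s \in S_j$ (possibly $s = i$). Thus $x \in O_i \subset N_s$, and $x \in V_{j,s}$.
\end{proof}

\bn
\begin{remarks}
(i) The proof of Proposition \ref{upper} is that of \cite{Wi1}, Propositions 2.8 and 3.5, with the barycentric subdivision written in coordinates. The formula for $g_S$ is Milnor's device from bundle theory (cf.\ \cite{MS}, Lemma 5.9).\\
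(ii) The trace estimate for $|S_j|$ is the one in \cite{Wi1}, Lemma 3.16, and the reduction to compact sets is also taken from \cite{Wi1}. Minimal projections in general position appear in \cite{Wi1}, Lemma 3.14, and in \cite{Wi2}, 1.1.5--1.1.7; working at one point is what lets us write them down in Lemma \ref{count}.
\end{remarks}

\section{\large\sc The zero-dimensional case}

\bn\label{estimate}
The following inequality holds for all c.p.c.\ maps of strict order zero, whether or not they are close to $*$-homomorphisms.

\begin{prop}
Let $A$ and $F$ be $C^*$-algebras with $F$ finite-dimensional, and let $\varphi : F \to A$ be c.p.c.\ with $\ord \varphi = 0$. Then $A$ has a finite-dimensional $C^*$-subalgebra $B$ such that
\[
\dist(\varphi(x),B) \le 2 \, \| \varphi(x^2) - \varphi(x)^2 \|^{\halb}
\]
for every self-adjoint $x \in F$.
\end{prop}

\begin{proof}
(i) We first construct $B$. Represent $A$ faithfully on a Hilbert space $\Hh$ and put $h := \varphi(\be_F)$. Let $\chi$ be the indicator function of $[\halb,1]$, and let $g$ be the bounded Borel function on $[0,1]$ with $g(0) = 0$ and $t g(t) = \chi(t)$.

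If $e \in F$ is a minimal projection, then $\be_F - e$ is a sum of minimal projections orthogonal to $e$, so $h\varphi(e) = \varphi(e)^2$. Taking adjoints, we see that $h$ commutes with $\varphi(e)$. Moreover, $h$ and $\varphi(e)$ agree on the closure of the range of $\varphi(e)$, a subspace which reduces both. Therefore
\[
g(h)\varphi(e) = g(\varphi(e))\varphi(e) = \chi(\varphi(e)) \, .
\]
The minimal projections span $F$, so $h$ commutes with $\varphi(F)$. Hence
\[
\theta : F \to \Bh(\Hh) \, , \qquad \theta(y) := g(h)\varphi(y) = g(h)^{\halb} \varphi(y) g(h)^{\halb} \, ,
\]
is c.p., and it is contractive because $\theta(\be_F) = \chi(h)$. It sends each minimal projection $e$ to the projection $\chi(\varphi(e))$. By \ref{cp}(ii) and linearity, $\theta$ is a $*$-homomorphism. So
\[
B := \theta(F) \cap A
\]
is a finite-dimensional $C^*$-subalgebra of $A$.

(ii) For a minimal projection $e \in F$ put
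\[
p_e := \left\{ \begin{array}{cl} \chi(\varphi(e)) & \mbox{if } \halb \notin \sigma(\varphi(e)) \, , \\[2pt] 0 & \mbox{if } \halb \in \sigma(\varphi(e)) \, . \end{array} \right.
\]
In the first case $\chi$ is continuous on the spectrum, and $p_e = \theta(e)$. So in both cases $p_e$ lies in $C^*(\varphi(e))$ and in $B$. We claim that
\[
\| \varphi(e) - p_e \|^2 \le 4 \, \| \varphi(e) - \varphi(e)^2 \| \, . \eqno{(*)}
\]
In the first case this follows from $|t - \chi(t)|^2 = \min(t,1-t)^2 \le t - t^2$ on $[0,1]$. In the second case the right hand side equals $1$, and $\|\varphi(e)\| \le 1$.

(iii) Write $x = \sum_i \lambda_i e_i$ with real $\lambda_i$ and mutually orthogonal minimal projections $e_i$. The algebras $C^*(\varphi(e_i))$ are mutually orthogonal, so $(*)$ gives
\begin{eqnarray*}
\Big\| \varphi(x) - \sum_i \lambda_i p_{e_i} \Big\|^2 & = & \max_i \, \lambda_i^2 \, \| \varphi(e_i) - p_{e_i} \|^2 \\
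& \le & 4 \max_i \, \lambda_i^2 \, \| \varphi(e_i) - \varphi(e_i)^2 \| \\
& = & 4 \, \| \varphi(x^2) - \varphi(x)^2 \| \, .
\end{eqnarray*}
Since $\sum_i \lambda_i p_{e_i} \in B$, this is the assertion.
\end{proof}

\bn\label{AF}
\begin{theorem}
A nonzero separable $C^*$-algebra $A$ is $AF$ if and only if $\cpr A = 0$.
\end{theorem}

\begin{proof}
Suppose $\cpr A = 0$. It suffices to verify Bratteli's criterion \ref{bratteli} for self-adjoint contractions $a_1,\ldots,a_k$, as these span $A$. Given $\eta > 0$, take a c.p.\ approximation $(F,\psi,\varphi)$ for all the $a_i$ and $a_i^2$ within $\eta$, with $\ord \varphi = 0$. Let $B$ be as in Proposition \ref{estimate}. For $x_i := \psi(a_i)$, the Schwarz inequalities for $\varphi$ and for $\psi$ give
\[
0 \le \varphi(x_i^2) - \varphi(x_i)^2 \le \varphi\psi(a_i^2) - (\varphi\psi(a_i))^2 \, ,
\]
and the last element has norm less than $3\eta$. Hence
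\[
\dist(a_i,B) \le \|a_i - \varphi(x_i)\| + \dist(\varphi(x_i),B) < \eta + 2\sqrt{3\eta}
\]
for all $i$. As $\eta$ was arbitrary, $A$ is $AF$.

Conversely, suppose $A$ is $AF$. Given $a_1,\ldots,a_k \in A$ and $\varepsilon > 0$, choose a nonzero finite-dimensional $C^*$-subalgebra $F \subset A$ with $\dist(a_i,F) < \varepsilon/2$ for all $i$, and let $p$ be its unit. By \ref{cp}(iii), applied to each block of $F$, the identity map of $F$ extends to a unital c.p.\ map $E : pAp \to F$. Put $\psi(a) := E(pap)$ and let $\varphi : F \to A$ be the inclusion. Then $\ord \varphi = 0$, and $\varphi\psi$ is a contraction fixing $F$ pointwise, so $\|\varphi\psi(a_i) - a_i\| \le 2 \, \dist(a_i,F) < \varepsilon$.
\end{proof}

\bn
\begin{remarks}
(i) In general $\theta(F)$ is not contained in $A$. Take $F = \C$ and $A = \Ch_0((0,1])$, with $\varphi(1)$ the identity function. The only finite-dimensional $C^*$-subalgebra of $A$ is $0$, and for $x = 1$ both sides of the inequality in Proposition \ref{estimate} equal $1$. So the constant $2$ is optimal.\\
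(ii) Dividing an order zero map by $\varphi(\be_F)$ to obtain a $*$-homomorphism is the idea of \cite{Wi1}, Proposition 4.1.1. The map $\theta$ is the spectral cut-off used in part c) of that proposition and in \cite{Ca1}, Lemma 8, where $\varphi(\be_F)$ is assumed to be close to a projection. The double use of the Schwarz inequality is standard (cf.\ \cite{KW}, Lemma 3.6), and the appeal to Bratteli's criterion is as in \cite{Wi1}. What replaces the rest of the earlier argument is the choice $B = \theta(F) \cap A$ together with the estimate $(*)$.
\end{remarks}

\section{\large\sc Related invariants}

\bn
Decomposition rank zero and nuclear dimension zero both ask for c.p.\ approximations in which $\varphi$ preserves orthogonality (\cite{KW}, Definition 3.1; \cite{WZ2}, Definition 2.1). The proof of Theorem \ref{AF} thus applies to them without change. Separability entered only through Bratteli's criterion. For an arbitrary nonzero $C^*$-algebra, the same proof shows that each of the three invariants vanishes exactly when every finite subset can be approximated by a finite-dimensional $C^*$-subalgebra.

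\bn
Sorting the sets $S \in \Sigma$ by cardinality splits the map $\varphi$ in Proposition \ref{upper} into at most $n+1$ maps of strict order zero. Hence $\dr \Ch_0(X) \le \dim X$. Since $\cpr A \le \dr A$ for every $A$ (\cite{KW}, Remark 3.2(i)), Theorem \ref{commutative} also gives the equality $\dr \Ch_0(X) = \dim X$ of \cite{KW}, Proposition 3.4.

\end{document}
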